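\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title[Instability of standing waves in QHD]{Instability of standing waves in quantum hydrodynamics with viscosity and the number of unstable eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all non-constant standing waves of two quantum hydrodynamics systems, one with linear and one with nonlinear viscosity, are spectrally and nonlinearly unstable. Spectral instability had been observed numerically for one profile of each system, in the form of a single real eigenvalue. With nonlinear viscosity we show that there is always exactly one unstable eigenvalue. With linear viscosity the number of unstable eigenvalues is always odd. It equals one for nearly sonic waves, but it can be arbitrarily large.
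\end{abstract}

\maketitle

\section{Introduction}
This article concerns stationary pulses in two models of quantum hydrodynamics (QHD) on the line. The first model has a linear viscosity:
\begin{equation}\label{lin}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\left(\frac{m^2}{\rho}+p(\rho)\right)_x=\mu m_{xx}+k^2\rho\left(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\right)_x .
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the momentum $m=\rho u$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma\ge1$, and $\mu,k>0$ measure viscosity and dispersion. The second model has the nonlinear viscosity used in superfluidity \cite{Kh}:
\begin{equation}\label{nonlin}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\left(\frac{m^2}{\rho}+p(\rho)\right)_x=\mu\rho\left(\frac{m_x}{\rho}\right)_x+k^2\rho\left(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\right)_x .
\end{cases}
\end{equation}

By a standing wave we mean a non-constant stationary solution $(P,J)$ with finite limits at $\pm\infty$, the limits of $P$ being positive. The mass equation forces $J$ to be constant. Both viscous terms then vanish, so the two systems have the same standing waves. These were classified in \cite{Z23}. They are pulses, $P(\pm\infty)=P^+$, and one exists exactly when
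\begin{equation}\label{exist}
0<|U^+|<c_s(P^+),\qquad\text{where } U^+=J/P^+,\quad c_s=\sqrt{p'} .
\end{equation}

Shock profiles for \eqref{lin} and \eqref{nonlin} were constructed in \cite{LMZa,LZa,Z23}. Their spectral stability was studied numerically in \cite{LMZb,LZb} and proved for classes of weak shocks in \cite{FPZ22,FPZ23}. Perturbations of subsonic constant states of \eqref{lin} decay \cite{PZ}. The closest work to ours is that of Zhelyazov \cite{Z24}. For one standing wave of each system, he computed the Evans function in the region $\Re\lambda\ge0$, $|\lambda|\le20$ and found one real, simple, unstable eigenvalue. He conjectured that a standing or traveling wave is spectrally stable if and only if it is nowhere supersonic.

Related mechanisms are known in other models. Damping accelerates dark solitons of the Gross--Pitaevskii equation (see, e.g., \cite{WB}). Zumbrun \cite[Section 4]{Zu} observed that the zero-speed solitary waves of the viscous Korteweg system in Lagrangian coordinates are unstable; for the inviscid case see \cite{Ho}. Those waves carry no mass flux, whereas here $J\neq0$. The flux produces a gyroscopic term in the linearization. For gyroscopic systems with symmetric nonnegative damping, unstable eigenvalues are counted by theorems of Kelvin--Tait--Chetaev type; see \cite{Sh} and the recent version in \cite{CLW}. Our count for \eqref{nonlin} is of this type. For \eqref{lin} the damping is neither symmetric nor nonnegative, and we shall see that such a count fails.

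Our aim is to prove instability for all parameters and to decide whether the unstable eigenvalue must be unique. Let $\cL$ be the linearization at $(P,J)$, acting in $X=H^1\times L^2$ with domain $H^3\times H^2$, and set
\[
\Lambda=\{\lambda\in\C:\ \Re\lambda\ge0,\ \lambda\ne0\}.
\]
Eigenvalues are always counted with algebraic multiplicity.

\begin{theorem}[linear viscosity]\label{thm:lin}
For every $\gamma\ge1$, $\mu,k>0$ and every standing wave of \eqref{lin}, the spectrum of $\cL$ in $\Lambda$ consists of finitely many eigenvalues. Moreover:
\begin{itemize}
\item[(i)] The number of positive real eigenvalues is odd. In particular, the wave is spectrally unstable.
\item[(ii)] For each $\gamma\ge1$ there is $\delta_\gamma>0$, independent of $\mu,k,P^+$, such that if $|U^+|>(1-\delta_\gamma)c_s(P^+)$, then $\Lambda$ contains exactly one eigenvalue. It is positive and simple.
\item[(iii)] For each $N\ge1$ there are parameters for which $\cL$ has at least $N$ pairs of non-real eigenvalues with positive real part. With $P^+=1$ and $k=\sqrt2$, it suffices to take first $|J|$ small, then $\mu$ small, and then $\gamma$ large.
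\end{itemize}
\end{theorem}

\begin{theorem}[nonlinear viscosity]\label{thm:nonlin}
For every $\gamma\ge1$, $\mu,k>0$ and every standing wave of \eqref{nonlin}, the spectrum of $\cL$ in $\Lambda$ is a single eigenvalue. It is positive and simple.
\end{theorem}

\begin{theorem}[nonlinear instability]\label{thm:orb}
Let $(P,J)$ be a standing wave of either system, and let $\beta>0$ be the largest real part of an eigenvalue of $\cL$. There is a solution $(\rho,m)$, defined for $t\le0$, such that
\[
\|(\rho-P,m-J)(t)\|_{H^2\times H^1}\le Ce^{\beta t},\qquad \epsilon_0:=\|m(0)-J\|_{L^2}>0 .
\]
Hence the wave is orbitally unstable: for every small $\delta>0$, some perturbation of size at most $\delta$ in $H^2\times H^1$ reaches $L^2$ distance at least $\epsilon_0$ from all translates of the wave in time $\beta^{-1}\ln(C/\delta)$.
\end{theorem}

Section \ref{sec:lin} treats \eqref{lin}. There we reduce the eigenvalue problem to a quadratic pencil and deform it to a self-adjoint one, showing that no eigenvalue passes through the origin on the way. Such parity arguments go back to the stability indices of \cite{PW,GZ}, and fixing the parity by continuation is suggested in \cite{Zu}. Part (iii) comes from a limit problem on a bounded interval, whose inviscid modes we compute explicitly. Section \ref{sec:nonlin} treats \eqref{nonlin}, Section \ref{sec:orb} proves Theorem \ref{thm:orb}, and Section \ref{sec:disc} returns to the conjecture of \cite{Z24}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm.

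\section{Quantum hydrodynamics with linear viscosity}\label{sec:lin}

\subsection{Profile equation}
Let $c_0=(P^+)^{(\gamma-1)/2}$ and $l=k/(\sqrt2c_0)$. Measure $\rho,m,x,t$ in the units $P^+$, $P^+c_0$, $l$, $l/c_0$. This preserves the Mach number and replaces $\mu$ by $\sqrt2\mu/k$. After a reflection if necessary, we may therefore assume
\[
P^+=1,\qquad k=\sqrt2,\qquad J>0,\qquad \e^2:=\gamma-J^2>0,\quad \e>0 .
\]
Let $h'(\rho)=\gamma\rho^{\gamma-2}$. We embed both systems in the family
\begin{equation}\label{family}
\rho_t+m_x=0,\qquad
u_t+\Big(\frac{u^2}2+h(\rho)-2\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x=\frac\mu\rho\Big(m_{xx}-(1-\theta)\frac{\rho_xm_x}\rho\Big),
\end{equation}
where $0\le\theta\le1$. System \eqref{lin} is $\theta=1$ and system \eqref{nonlin} is $\theta=0$. A standing wave satisfies
\begin{equation}\label{profile}
2\frac{(\sqrt P)''}{\sqrt P}=\Phi(P):=h(P)-h(1)+\frac{J^2}2\Big(\frac1{P^2}-1\Big).
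\end{equation}
With $F(P)=\int_1^P(h(y)-h(1))\,dy$, one more integration gives
\begin{equation}\label{first}
P'^2=2PF(P)-J^2(1-P)^2=(1-P)^2\big(g(P)-J^2\big),
\end{equation}
where, by Taylor's formula,
\[
g(P)=\frac{2PF(P)}{(1-P)^2}=2\gamma\int_0^1(1-s)P(1-s+sP)^{\gamma-2}\,ds .
\]
Differentiating under the integral shows that $g'>0$. Also $g(0^+)=0$ and $g(1)=\gamma$. So, after a translation, $P$ is even, $P'>0$ for $x>0$, and $P_0=P(0)\in(0,1)$ solves $g(P_0)=J^2$. The function $1-P$ and all its derivatives decay exponentially.

\subsection{Linearization}
Let $(\rho,m)$ now denote the perturbation, so that the velocity perturbation is $u=m/P-J\rho/P^2$. Linearizing \eqref{family} and using $\rho_t=-m_x$, we find $\cL=\cL_{1,\theta}$, where
\begin{equation}\label{L}
\cL_{\sigma,\theta}\begin{bmatrix}\rho\\ m\end{bmatrix}
=\begin{bmatrix}-m'\\ -P\big((\cH\rho)'+\sigma Gm+\mu D_\theta m\big)\end{bmatrix}
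\end{equation}
and
\begin{gather*}
\cH\rho=-\Big(\frac{\rho'}P\Big)'+q\rho,\qquad q=h'(P)-\frac{J^2}{P^3}+\frac{P''}{P^2}-\frac{P'^2}{P^3},\\
Gm=\frac{2J}P\Big(\frac mP\Big)',\qquad D_\theta m=-\Big(\frac{m'}P\Big)'-\theta\frac{P'}{P^2}m' .
\end{gather*}
The auxiliary parameter $\sigma\in[0,1]$ switches on the skew-symmetric operator $G$. Note that $D_1m=-m''/P$.

Differentiating \eqref{profile} gives $\cH P'=0$. The function $P'$ has exactly one zero, and $q\to\e^2>0$ at infinity. By Sturm's oscillation theorem, $\cH$ has exactly one negative eigenvalue.

\subsection{System in integrated variables}
For $\lambda\ne0$, the substitution $\rho=z+w'$, $m=-\lambda w$ is an automorphism of $H^1\times H^2$, analytic in $\lambda$. It gives
\[
(\lambda-\cL_{\sigma,\theta})(\rho,m)=\big(\lambda z,\ P(\cH z)'-PT(\lambda)w\big),
\]
where $T(\lambda):H^2\to H^{-2}$ is the pencil
\begin{equation}\label{T}
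T(\lambda)w=\frac{\lambda^2}Pw+\lambda(\sigma G+\mu D_\theta)w-(\cH w')' .
\end{equation}
If $\lambda-\cL_{\sigma,\theta}$ maps $(\rho,m)\in H^1\times H^2$ into $X$, then the second component shows that $\rho\in H^3$. Consequently $\lambda$ is in the resolvent set of $\cL_{\sigma,\theta}$ whenever $T(\lambda)$ is invertible, and the nonzero eigenvalues and Jordan chains of $\cL_{\sigma,\theta}$ correspond to those of $T$. Null vectors of $T(\lambda)$ belong to every $H^s$.

Define
\begin{gather*}
M[w]=\int\frac{|w|^2}P,\qquad K[w]=\int\frac{|w''|^2}P+q|w'|^2,\\
Q_\theta[w]=\Re\langle D_\theta w,w\rangle=\int\frac{|w'|^2}P-\theta\,\Re\int\frac{P'}{P^2}w'\bar w .
\end{gather*}
Since $G$ is skew-symmetric,
\begin{equation}\label{energy}
\Re\big(\bar\lambda\langle T(\lambda)w,w\rangle\big)=(\Re\lambda)\big(|\lambda|^2M[w]+K[w]\big)+\mu|\lambda|^2Q_\theta[w].
\end{equation}
We also need a conservative form of \eqref{T}. The identity $\cH P'=0$ gives $P'\cH\rho=-((P'\rho'-P''\rho)/P)'$, and hence
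\begin{equation}\label{cons}
PT(\lambda)w=\lambda^2w+2\sigma\lambda J\Big(\frac wP\Big)'-\mu\lambda\Big(w''-(1-\theta)\frac{P'}Pw'\Big)-(\cN w')',
\end{equation}
where
\[
\cN\rho=-\rho''+\frac{2P'}P\rho'+n\rho,\qquad n=p'(P)-\frac{J^2+P'^2}{P^2}.
\]

\subsection{Essential spectrum and large eigenvalues}
In the next two lemmas the profile is fixed, and $(\sigma,\theta,\mu)$ ranges over a compact subset of $[0,1]^2\times(0,\infty)$.

\begin{lemma}\label{lem:fred}
For $\lambda\in\Lambda$, the operator $T(\lambda)$ is Fredholm of index zero. There is $R$, uniform in the parameters, such that $T(\lambda)$ is invertible for $\lambda\in\Lambda$ with $|\lambda|\ge R$.
\end{lemma}

\begin{proof}
The limit $T_\infty(\lambda)$ of \eqref{cons} as $|x|\to\infty$ has the symbol
\begin{equation}\label{symbol}
a(\xi)=\lambda^2+\lambda(2i\sigma J\xi+\mu\xi^2)+\e^2\xi^2+\xi^4 .
\end{equation}
For $\lambda\in\Lambda$ and real $\xi\neq0$ we have $\Re(\bar\lambda a(\xi))\ge\mu|\lambda|^2\xi^2>0$, while $a(0)=\lambda^2\neq0$. So $T_\infty(\lambda):H^2\to H^{-2}$ is invertible. The difference $PT(\lambda)-T_\infty(\lambda)$ has order at most three and decaying coefficients, so it is compact. This proves the first claim.

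The roots of $z^2+\mu z+1$ have negative real parts. By homogeneity,
\[
|\lambda^2+\mu\lambda\xi^2+\xi^4|\ge c(|\lambda|+\xi^2)^2\qquad(\lambda\in\Lambda,\ \xi\in\R).
\]
The operator $PT(\lambda)-(\lambda^2-\mu\lambda\partial_x^2+\partial_x^4)$ is a combination, with bounded coefficients, of $\partial_x^j$ for $j\le3$ and $\lambda\partial_x^j$ for $j\le1$. A null vector with $|\lambda|\ge1$ therefore satisfies
\[
\|(|\lambda|+\xi^2)^2\hat w\|\le C|\lambda|^{-1/2}\|(|\lambda|+\xi^2)^2\hat w\| ,
\]
and so it vanishes if $|\lambda|$ is large.
\end{proof}

By the analytic Fredholm theorem, the spectrum of $\cL_{\sigma,\theta}$ in $\Lambda$ consists of isolated eigenvalues of finite multiplicity.

\subsection{Point spectrum near the origin}
The essential spectrum touches the origin, so a separate argument is needed there.

\begin{lemma}\label{lem:low}
There is $r>0$, uniform in the parameters, such that no $\lambda\in\Lambda$ with $|\lambda|\le r$ is an eigenvalue.
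\end{lemma}

\begin{proof}
Put $\rho=w'$ and $\zeta=\lambda^{-1}\cH\rho$. The equation $T(\lambda)w=0$ becomes
\begin{equation}\label{slow}
w'=\rho,\qquad \zeta'=\frac\lambda Pw+\sigma Gw+\mu D_\theta w,\qquad \cH\rho=\lambda\zeta .
\end{equation}
This is a system $Y'=A(x,\lambda)Y$ for $Y=(w,\zeta,\rho,\rho')$, and it is regular at $\lambda=0$. As $|x|\to\infty$, the matrix $A$ converges exponentially to a matrix $A_\infty(\lambda)$ with characteristic equation
\[
\nu^4-(\e^2+\mu\lambda)\nu^2+2\sigma J\lambda\nu+\lambda^2=0 .
\]
For small $\lambda$, two roots are close to $\pm\e$. The other two are $\lambda s_\pm(\lambda)$, where $s_-(0)<0<s_+(0)$ are the roots of $\e^2s^2-2\sigma Js-1$. As $\lambda\to0$, the eigenvectors of the two small roots tend to $(1,\e^2s_\pm(0),0,0)$. Thus $A_\infty$ has a basis of eigenvectors that is continuous in $\lambda$ and the parameters, up to $\lambda=0$.

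For $\lambda\in\Lambda$ no root is purely imaginary, since \eqref{symbol} does not vanish. By connectedness, $\Re(\lambda s_-)<0<\Re(\lambda s_+)$ for all small $\lambda\in\Lambda$. Hence the stable and unstable projections $\Pi_s,\Pi_u$ of $A_\infty$ extend continuously to $\lambda=0$, and
\[
\Pi_s+\Pi_u=I,\qquad |e^{xA_\infty}\Pi_s|+|e^{-xA_\infty}\Pi_u|\le C\quad(x\ge0).
\]
A decaying solution satisfies
\begin{align*}
\Pi_sY(x)&=e^{(x-L)A_\infty}\Pi_sY(L)+\int_L^xe^{(x-y)A_\infty}\Pi_s(A-A_\infty)Y\,dy,\\
\Pi_uY(x)&=-\int_x^\infty e^{(x-y)A_\infty}\Pi_u(A-A_\infty)Y\,dy .
\end{align*}
Fix $L$ so that $\int_L^\infty|A-A_\infty|$ is small. Then $\sup_{x\ge L}|Y|\le C|Y(L)|$. Arguing likewise at $-\infty$, and using Gronwall's inequality on $[-L,L]$, we obtain uniform bounds
\begin{equation}\label{bounds}
\sup_\R|Y|\le C|Y(0)|,\qquad |\Pi_uY(x)|+|\Pi_sY(-x)|\le Ce^{-cx}|Y(0)|\quad(x\ge0).
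\end{equation}
Moreover, $\cH P'=0$ and $\lambda\ne0$ imply
\begin{equation}\label{orth}
\int\zeta P'\,dx=0 .
\end{equation}

Suppose that there are eigenvalues $\lambda_j\to0$ in $\Lambda$, and normalize $|Y_j(0)|=1$. Along a subsequence, the parameters converge and $Y_j$ converges locally uniformly to a solution $Y\ne0$ of \eqref{slow} with $\lambda=0$. The limit satisfies \eqref{bounds} and, by dominated convergence, \eqref{orth}.

Now $\cH\rho=0$ with $\rho,\rho'$ bounded. The Wronskian $(\rho'P'-\rho P'')/P$ is constant and tends to zero, so $\rho=b_1P'$ and $w=b_1P+b_0$ for some constants $b_0,b_1$. Integrating \eqref{orth} by parts gives
\[
0=\int(1-P)(\sigma Gw+\mu D_\theta w)\,dx .
\]
The term $(1-P)Gw$ is a function of $P$ times $P'$, so its integral vanishes. What remains is
\[
0=-\mu b_1\int\frac{(1-\theta)P+\theta}{P^2}\,P'^2\,dx ,
\]
whence $b_1=0$. Then $w=b_0$ and $\zeta-\sigma Jb_0P^{-2}$ is constant. So $Y$ has the same limit $Y_\infty$ at both ends. By \eqref{bounds}, $\Pi_uY_\infty=\Pi_sY_\infty=0$. Thus $Y_\infty=0$, which forces $Y=0$, a contradiction.
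\end{proof}

In particular, $\Lambda$ contains only finitely many eigenvalues.

\subsection{Existence of a real unstable eigenvalue}

\begin{lemma}\label{lem:cont}
Along a continuous path of parameters $(\sigma,\theta,\mu)$, the parity of the number of positive real eigenvalues is constant. If no nonzero purely imaginary eigenvalue occurs along the path, then the number of eigenvalues in $\Lambda$ is constant.
\end{lemma}

\begin{proof}
The operators \eqref{L} depend continuously on the parameters as maps $H^3\times H^2\to X$. The Riesz projection associated with a contour in the resolvent set is therefore continuous, and its rank is locally constant. By Lemmas \ref{lem:fred} and \ref{lem:low}, all eigenvalues in $\Lambda$ satisfy $r<|\lambda|<R$. For the second claim, use the boundary of $\Lambda\cap\{r\le|\lambda|\le R\}$ as the contour.

For the first claim, fix a point of the path. Choose a rectangle $[r,R]\times[-d,d]\subset\C$ so thin that it contains no non-real eigenvalue. The number of eigenvalues in it is locally constant. Since the operators are real, non-real eigenvalues come in conjugate pairs. So the parity of the number of real ones is locally constant.
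\end{proof}

\begin{lemma}\label{lem:sa}
For $\sigma=\theta=0$ and any $\mu>0$, there is exactly one eigenvalue in $\Lambda$. It is positive and simple.
\end{lemma}

\begin{proof}
Write
\[
t_\lambda[w]=\langle T(\lambda)w,w\rangle=\lambda^2M[w]+\mu\lambda Q_0[w]+K[w].
\]
Here $M$ and $Q_0$ are positive definite. Taking the imaginary part of $t_\lambda[w]=0$ shows that all eigenvalues in $\Lambda$ are real. We have $K[w]=\langle\cH w',w'\rangle$, and the derivatives of $H^2$ functions are dense in $H^1$. Hence the maximal dimension of a subspace on which $K$ is negative definite is one.

For $\lambda>0$, the operator $T(\lambda)$ is self-adjoint in $L^2$, with essential spectrum $[\lambda^2,\infty)$. The bottom of its spectrum is continuous in $\lambda$. It is negative for small $\lambda$, because $K$ takes negative values. It is positive for large $\lambda$, because $K[w]\ge-C\|w\|^2$. Where it vanishes, $T(\lambda)$ has a null vector.

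Suppose that $T(\lambda_1)w_1=T(\lambda_2)w_2=0$, with $0<\lambda_1\le\lambda_2$ and $w_1,w_2$ linearly independent. Independence is automatic if $\lambda_1<\lambda_2$, since $t_\lambda[w]$ is strictly increasing in $\lambda$. Then
\[
t_{\lambda_1}[c_1w_1+c_2w_2]=|c_2|^2t_{\lambda_1}[w_2]\le0 .
\]
So $K$ is negative definite on a two-dimensional space, which is impossible.

Finally, a Jordan chain would give $T(\lambda)\tilde w=-T'(\lambda)w$ for a null vector $w$. Pairing with $w$ yields $2\lambda M[w]+\mu Q_0[w]=0$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(i)]
Apply Lemmas \ref{lem:cont} and \ref{lem:sa} to the path $\sigma=\theta\in[0,1]$.
\end{proof}

For $\theta=0$, the identity \eqref{energy} also excludes nonzero imaginary eigenvalues, because $Q_0$ is positive definite. Lemmas \ref{lem:cont} and \ref{lem:sa} therefore give:
\begin{equation}\label{count}
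\text{for all $\sigma\in[0,1]$ and $\mu>0$, $\cL_{\sigma,0}$ has exactly one eigenvalue in $\Lambda$.}
\end{equation}

\subsection{Nearly sonic waves}

\begin{lemma}\label{lem:sonic}
Fix $\gamma\ge1$. There is $\e_0>0$ such that $\cL_{1,\theta}$ has no nonzero purely imaginary eigenvalue whenever $\e<\e_0$, $\theta\in[0,1]$, $\mu>0$ and $\mu(1-\theta)\le1$.
\end{lemma}

\begin{proof}
All constants below depend only on $\gamma$. Put $\eta=1-P$. Since $g(1)-g(P_0)=\e^2$ and $g'>0$, equation \eqref{first} gives, for small $\e$,
\begin{gather*}
\eta\le C\e^2,\qquad |P'|\le\e\eta,\qquad |P''|\le C\e^2\eta,\\
\int\eta\,dx=2\int_{P_0}^1\frac{dP}{\sqrt{g(P)-g(P_0)}}\le C\e .
\end{gather*}
Hence $\|\eta\|\le C\e^{3/2}$ and $\|P'\|\le C\e^{5/2}$.

Suppose that $T(i\omega)w=0$ with $\|w\|_{L^\infty}=1$. By conjugation we may take $\omega>0$. From \eqref{energy} we get $Q_\theta[w]=0$, and so
\begin{equation}\label{wprime}
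\|w'\|\le C\|P'\|\le C\e^{5/2}.
\end{equation}
By \eqref{cons}, $T_\infty(i\omega)w=i\omega f_0+f_1'+f_2''$, where
\begin{gather*}
f_0=-\mu(1-\theta)\frac{P'}Pw',\qquad f_2=\frac{2P'}Pw',\\
f_1=-2i\omega J\frac\eta Pw+\Big(n-\e^2-2\Big(\frac{P'}P\Big)'\Big)w' .
\end{gather*}
The coefficient of $w'$ in $f_1$ is $O(\eta)$. Therefore
\begin{equation}\label{fj}
\|f_0\|_{L^1}+\|f_2\|_{L^1}\le C\e^5,\qquad \|f_1\|_{L^1}\le C(\omega\e+\e^4).
\end{equation}
The symbol \eqref{symbol} is now
\[
a(\xi)=\xi^4+b\xi^2-2J\omega\xi-\omega^2,\qquad b=\e^2+i\mu\omega .
\]

\emph{Case $\omega\ge\e^4$.} Let $\xi_0=c\min(\omega,1)$, with $c$ so small that $|\Re a(\xi)|\ge\omega^2/2$ for $|\xi|\le\xi_0$. By \eqref{fj} and \eqref{wprime},
\begin{align*}
\int_{|\xi|\le\xi_0}|\hat w|&\le\frac{C\xi_0}{\omega^2}\big(\omega\e^5+\xi_0(\omega\e+\e^4)+\xi_0^2\e^5\big)\le C\e,\\
\int_{|\xi|\ge\xi_0}|\hat w|&\le C\xi_0^{-1/2}\|w'\|\le C\e^{1/2}.
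\end{align*}
This contradicts $\|w\|_{L^\infty}=1$ when $\e$ is small.

\emph{Case $\omega<\e^4$.} We locate the four roots of $a$, using $|b|\ge\e^2$. First,
\[
b^{-2}a(b^{1/2}z)=z^4+z^2+O(\e)z+O(\e^4).
\]
This gives two simple roots with $|\xi|\simeq|b|^{1/2}$ and $|a'(\xi)|\simeq|b|^{3/2}$. Next, with $S=|b|^{-1}+|b|^{-1/2}\le2\e^{-2}$,
\[
\frac{a(\omega Sz)}{\omega^2bS^2}=\frac{\omega^2S^2}bz^4+(z-z_+)(z-z_-),\qquad z_\pm=\frac{J\pm\sqrt{J^2+b}}{bS}.
\]
The coefficient of $z^4$ is $O(\e^2)$. Since $\Re b>0$ and $J^2\ge1/2$, the numbers $z_\pm$ are uniformly bounded and uniformly separated. This gives two more simple roots, with
\[
|\xi|\le C\omega S\le C\e|b|^{1/2},\qquad |a'(\xi)|\simeq\omega|b|S\ge\omega .
\]
All four roots $\xi_l$ thus satisfy
\[
\frac\omega{|a'(\xi_l)|}\le C,\qquad \frac{|\xi_l|}{|a'(\xi_l)|}\le\frac C{\e^2},\qquad \frac{|\xi_l|^2}{|a'(\xi_l)|}\le\frac C\e .
\]
None of them is real, by the proof of Lemma \ref{lem:fred}. So the multiplier $(\xi-\xi_l)^{-1}$ is convolution with a function of modulus at most one. Expanding $\xi^j/a(\xi)$, $j=0,1,2$, in partial fractions, we find
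\[
1=\|w\|_{L^\infty}\le C\big(\|f_0\|_{L^1}+\e^{-2}\|f_1\|_{L^1}+\e^{-1}\|f_2\|_{L^1}\big)\le C\e^2 ,
\]
again a contradiction for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(ii)]
The hypothesis means that $\e<\e_0$. Start from $(\sigma,\theta,\mu)=(1,0,1)$, where \eqref{count} applies. Increase $\theta$ to $1$, and then move $\mu$ to its given value. By Lemmas \ref{lem:sonic} and \ref{lem:cont}, the number of eigenvalues in $\Lambda$ stays equal to one. By part (i), this eigenvalue is positive.
\end{proof}

\subsection{Non-real unstable eigenvalues}
Now let $\sigma=\theta=1$. We fix $J,\mu>0$, let $\gamma\to\infty$, and indicate the dependence on $\gamma$ by a subscript. Set
\[
\alpha=\tfrac12\sqrt{2+J^2},\qquad \tau=\frac J{2\alpha},\qquad \ell=\frac\pi{2\alpha},\qquad \Omega=(-\ell,\ell),
\]
and
\[
P_*(x)=\sin^2\alpha x+\tau^2\cos^2\alpha x,\qquad x\in\Omega .
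\]

\begin{lemma}\label{lem:prof}
For large $\gamma$, the functions $1/P_\gamma$, $P_\gamma'$, $P_\gamma''$ are uniformly bounded on $\R$. On compact subsets of $\Omega$ we have $P_\gamma\to P_*$ in $C^2$ and $h'(P_\gamma)\to0$ uniformly. For each $d>0$, $h'(P_\gamma)\to\infty$ uniformly on $|x|\ge\ell+d$.
\end{lemma}

\begin{proof}
We have $F=(P^\gamma-1+\gamma(1-P))/(\gamma-1)$. For $\gamma\ge2$, the functions $F$ and $F'$ are uniformly bounded on $[0,1]$. Also $F\to1-P$ in $C^2$ on compact subsets of $(0,1)$. Hence $g\to2P/(1-P)$ there, and $P_\gamma(0)\to\tau^2$. By \eqref{first},
\[
P''=F+PF'+J^2(1-P).
\]
This and \eqref{first} give the uniform bounds. The limit equation $P''=1-2P+J^2(1-P)$, with data $(\tau^2,0)$ at $x=0$, is solved by $P_*$, and $P_*<1$ in $\Omega$. Continuous dependence gives the convergence in $\Omega$. By monotonicity, $P_\gamma(\ell)\to1$.

Put $\eta=1-P$. By convexity, $F/\eta$ increases with $\eta$. At $\eta=1/\gamma$ it is at least $(1-1/\gamma)^\gamma\ge1/4$. So \eqref{first} gives $\eta'^2\ge\eta/4$ when $1/\gamma\le\eta\le\eta_0$, with $\eta_0>0$ independent of $\gamma$. For large $\gamma$ it follows that $\eta\le1/\gamma$ on $|x|\ge\ell+4\sqrt{\eta(\ell)}$. There $h'(P)=\gamma P^{\gamma-2}\ge\gamma/4$.
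\end{proof}

Let $T_*(\lambda):H_0^2(\Omega)\to H^{-2}(\Omega)$ be the pencil \eqref{T} with $P=P_*$ and with the term $h'(P)$ deleted from $q$. It is a compact perturbation of $w\mapsto(w''/P_*)''$, so it is Fredholm of index zero. It is coercive for large positive $\lambda$, so its eigenvalues are isolated.

\begin{lemma}\label{lem:persist}
Let $\lambda_*$ be an eigenvalue of $T_*$ with $\Re\lambda_*>0$. Every neighborhood of $\lambda_*$ contains an eigenvalue of $T_\gamma$ for all sufficiently large $\gamma$.
\end{lemma}

\begin{proof}
Let $B\subset\{\Re\lambda>0\}$ be a small closed disc centered at $\lambda_*$, with no eigenvalue of $T_*$ on $\partial B$. Define
\[
\|w\|_\gamma^2=\|w\|_{H^2}^2+\int h'(P_\gamma)|w'|^2 .
\]
By \eqref{energy} and Lemma \ref{lem:prof}, uniformly in $\lambda\in B$ and large $\gamma$,
\begin{equation}\label{garding}
\|w\|_\gamma^2\le C|\langle T_\gamma(\lambda)w,w\rangle|+C\|w'\|^2 .
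\end{equation}

We use the following compactness property. Suppose that $\gamma_j\to\infty$, $\lambda_j\to\lambda$ and $\|w_j\|_{\gamma_j}\le C$. Along a subsequence, $w_j\rightharpoonup w$ in $H^2$. By Lemma \ref{lem:prof}, $w_j'\to0$ in $L^2(|x|\ge\ell+d)$ for every $d>0$. Together with Rellich's theorem, this gives $w_j'\to w'$ in $L^2(\R)$. Outside $\Omega$ we have $w'=0$, and hence $w=0$ because $w\in L^2$. Thus $w\in H^2_0(\Omega)$. Moreover, $T_{\gamma_j}(\lambda_j)w_j\to T_*(\lambda)w$ in the sense of distributions on $\Omega$.

It follows that, for large $\gamma$,
\begin{equation}\label{circle}
\|w\|_\gamma\le C\|T_\gamma(\lambda)w\|\qquad(\lambda\in\partial B).
\end{equation}
Indeed, otherwise there is a sequence with $\lambda_j\in\partial B$, $\|w_j\|_{\gamma_j}=1$ and $\|T_{\gamma_j}(\lambda_j)w_j\|\to0$. Its limit is a null vector of $T_*$ at a point of $\partial B$, so it is zero. Then $\|w_j'\|\to0$, contradicting \eqref{garding}.

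Suppose that $T_{\gamma_j}$ has no eigenvalue in $B$ for some sequence $\gamma_j\to\infty$. Take $f\in L^2(\Omega)$, extended by zero. By Lemma \ref{lem:fred}, $T_{\gamma_j}(\lambda)^{-1}f$ is analytic in $B$. The maximum principle and \eqref{circle} give
\[
\|T_{\gamma_j}(\lambda_*)^{-1}f\|_{\gamma_j}\le C\|f\| .
\]
Passing to the limit, we obtain $w\in H_0^2(\Omega)$ with $T_*(\lambda_*)w=f$. So $T_*(\lambda_*)$ has dense range. Being Fredholm of index zero, it is invertible, a contradiction.
\end{proof}

It remains to find unstable eigenvalues of $T_*$. The change of variables $x\mapsto\alpha x$, $\lambda\mapsto\lambda/\alpha^2$ leaves $\mu$ unchanged and reduces $T_*$ to the case
\[
\Omega=(-\tfrac\pi2,\tfrac\pi2),\qquad P=\sin^2x+\tau^2\cos^2x,\qquad J=2\tau .
\]

\begin{lemma}\label{lem:cavity}
There are numbers $1<\omega_1<\omega_2<\cdots$, independent of $\tau\in(0,1)$, with the following properties. For small $\mu$, the rescaled pencil $T_*$ has an eigenvalue $\lambda_j(\mu)$, analytic in $\mu$, with $\lambda_j(0)=i\omega_j$. Moreover, $\tau\lambda_j'(0)$ tends to a positive real limit as $\tau\to0$.
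\end{lemma}

\begin{proof}
\emph{Step 1: the general solution for $\mu=0$.} The Madelung transform $\rho=|\Psi|^2$, $m=2\,\Im(\bar\Psi\Psi_x)$ maps nonvanishing solutions of $i\Psi_t+\Psi_{xx}+\Psi=0$ to solutions of \eqref{family} with $h=0$ and $\mu=0$. The stationary solution
\[
\psi=\sin x-i\tau\cos x
\]
is mapped to $(P,2\tau)$. Let $\omega>1$, $\kappa_1=\sqrt{\omega-1}$ and $\kappa_2=\sqrt{\omega+1}$. The perturbation $\phi_1e^{i\omega t}+\bar\phi_2e^{-i\omega t}$ solves the Schr\"odinger equation when
\begin{equation}\label{phi}
\phi_1''=\kappa_1^2\phi_1,\qquad \phi_2''=-\kappa_2^2\phi_2 .
\end{equation}
Linearize the Madelung transform, take the coefficient of $e^{i\omega t}$, and recall that $m=-i\omega w$. We obtain a solution of the differential equation $T_*(i\omega)w=0$, given by
\begin{equation}\label{w}
\omega w=\bar\psi\phi_1'-\bar\psi'\phi_1-\psi\phi_2'+\psi'\phi_2,\qquad w'=\bar\psi\phi_1+\psi\phi_2 .
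\end{equation}
Equating the two expressions for the velocity perturbation gives
\begin{equation}\label{u}
\frac{\omega w}P-\frac{iJw'}{P^2}=\Big(\frac{\phi_1}\psi-\frac{\phi_2}{\bar\psi}\Big)' .
\end{equation}
If $w=0$, then \eqref{w} and \eqref{u} show that $\phi_1/\psi=-\phi_2/\bar\psi$ is constant. Since $\psi''=-\psi$, \eqref{phi} forces this constant to vanish. So \eqref{w} yields a four-dimensional space of solutions, that is, all of them.

\emph{Step 2: the eigenvalues for $\mu=0$.} At $x=\pm\pi/2$ we have $\psi=\pm1$ and $\psi'=\pm i\tau$. The boundary conditions $w=w'=0$ therefore read
\[
\phi_1+\phi_2=0,\qquad \phi_1'=\phi_2'\qquad\text{at }x=\pm\tfrac\pi2 .
\]
They do not involve $\tau$, and they decouple even and odd pairs $(\phi_1,\phi_2)$. A nontrivial even pair exists if and only if
\begin{equation}\label{even}
\kappa_2\tan\frac{\pi\kappa_2}2=\kappa_1\tanh\frac{\pi\kappa_1}2 .
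\end{equation}
Up to a constant factor, it is
\[
\phi_1=-B\cosh\kappa_1x,\qquad \phi_2=\cos\kappa_2x,\qquad B=\frac{\cos(\pi\kappa_2/2)}{\cosh(\pi\kappa_1/2)},\qquad |B|<1 .
\]
A nontrivial odd pair requires $\kappa_2\cot(\pi\kappa_2/2)=-\kappa_1\coth(\pi\kappa_1/2)$, which is incompatible with \eqref{even}.

By the intermediate value theorem, \eqref{even} has a root $\kappa_2\in(2j,2j+\frac12)$ for each $j\ge1$. Let $\omega=\omega_j=\kappa_2^2-1$. For $\mu=0$, the kernel of $T_*(i\omega)$ is then spanned by the function $w$ associated with the even pair.

\emph{Step 3: the effect of viscosity.} Using \eqref{u}, an integration by parts, and \eqref{w}, we find for $\mu=0$
\begin{align*}
\langle\partial_\lambda T_*(i\omega)w,w\rangle
&=2i\,\Re\int_\Omega\Big(\frac{\omega w}P-\frac{iJw'}{P^2}\Big)\bar w\\
&=-2i\,\Re\int_\Omega\Big(\frac{\phi_1}\psi-\frac{\phi_2}{\bar\psi}\Big)(\psi\phi_1+\bar\psi\phi_2)=2iE,
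\end{align*}
where $E=\int_\Omega(\phi_2^2-\phi_1^2)$. We have $E>0$. Indeed, $\sin\pi\kappa_2>0$ and $\kappa_1>\sqrt2$, so
\[
\int_\Omega\phi_2^2=\frac\pi2+\frac{\sin\pi\kappa_2}{2\kappa_2}>\frac\pi2,\qquad
\int_\Omega\phi_1^2\le\frac{\pi/2}{\cosh^2(\pi\kappa_1/2)}+\frac1{\kappa_1}<\frac\pi{10}+\frac1{\sqrt2}<\frac\pi2 .
\]
For $\mu=0$ the operator $T_*(i\omega)$ is symmetric, so its range is the annihilator of $w$. Since $E\ne0$, the implicit function theorem gives an analytic branch of eigenvalues $\lambda_j(\mu)$, with
\[
\lambda_j'(0)=-\frac{i\omega\langle D_1w,w\rangle}{2iE}=\frac\omega{2E}\int_\Omega\frac{w''\bar w}P\,dx .
\]

Now let $\tau\to0$. The quantities $\omega,B,E$ are fixed, and $w$ is affine in $\tau$. The positive function $\tau/P$ has integral $\pi$ over $\Omega$ and tends to zero uniformly away from $x=0$. At $\tau=0$, \eqref{w} gives $\omega w(0)=1+B$ and $w''(0)=1-B$. Hence
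\[
\lim_{\tau\to0}\tau\lambda_j'(0)=\frac{\pi(1-B^2)}{2E}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(iii)]
Given $N$, take $J$, and hence $\tau$, so small that $\Re\lambda_j'(0)>0$ for $j=1,\dots,N$. For all small $\mu>0$, the eigenvalues $\alpha^2\lambda_j(\mu)$ of the unscaled pencil $T_*$ are distinct and have positive real and imaginary parts. Fix such a $\mu$, and surround these eigenvalues by disjoint discs in the open first quadrant. By Lemma \ref{lem:persist}, each disc contains an eigenvalue of $\cL$ for all large $\gamma$. Their complex conjugates are eigenvalues too.
\end{proof}

\section{Quantum hydrodynamics with nonlinear viscosity}\label{sec:nonlin}
The linearization of \eqref{nonlin} is $\cL_{1,0}$. In \cite{LZb,Z24} it is written in the variables $(\rho,u)$. The map $(\rho,m)\mapsto(\rho,m/P-J\rho/P^2)$ is an automorphism of $X$ and of $H^3\times H^2$, so the two forms have the same spectrum.

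\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
By Lemma \ref{lem:fred} and \eqref{count} with $\sigma=1$, the spectrum of $\cL_{1,0}$ in $\Lambda$ is one simple eigenvalue. Its conjugate is also an eigenvalue in $\Lambda$, so it is real, and hence positive.
\end{proof}

\section{Nonlinear instability}\label{sec:orb}
Both systems are semilinear and parabolic, so the classical construction of solutions on an unstable manifold \cite[Chapter 5]{He} applies. We give the details.

\begin{proof}[Proof of Theorem \ref{thm:orb}]
Let $Z=H^2\times H^1$. The momentum equation can be written as
\[
m_t=\rho_{xxx}+\mu m_{xx}-\Big(\frac{m^2+\rho_x^2}\rho+p(\rho)\Big)_x-\mu(1-\theta)\frac{\rho_xm_x}\rho .
\]
Hence $V=(\rho-P,m-J)$ solves $V_t=\cL V+\mathcal F(V)$, where
\[
\mathcal F(0)=0,\qquad \|\mathcal F(V)-\mathcal F(W)\|_X\le C(\|V\|_Z+\|W\|_Z)\|V-W\|_Z
\]
for $V,W$ small in $Z$.

The operator $\cL$ differs from $\cL^0(\rho,m)=(-m',\rho'''+\mu m'')$ by a bounded map $Z\to X$. In the variables $((1-\partial_x^2)^{1/2}\rho,m)\in L^2\times L^2$, the symbol of $\cL^0$ is
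\[
-\xi^2\begin{bmatrix}0&i\operatorname{sgn}\xi\\ i\operatorname{sgn}\xi&\mu\end{bmatrix}+O(1).
\]
This matrix has trace $\mu$ and determinant $1$, so its eigenvalues have positive real parts. Thus $\cL^0$ generates an analytic semigroup on $X$. Since $\|V\|_Z^2\le C\|V\|_X\|V\|_{H^3\times H^2}$, the difference $\cL-\cL^0$ has relative bound zero, and $\cL$ generates an analytic semigroup as well \cite[Section 1.3]{He}. By Theorems \ref{thm:lin} and \ref{thm:nonlin}, its spectral bound is $\beta>0$. The same interpolation inequality then gives
\[
\|e^{t\cL}\|_{X\to Z}\le Ct^{-1/2}e^{3\beta t/2}\qquad(t>0).
\]

Choose an eigenvalue $\lambda_1$ with $\Re\lambda_1=\beta$ and an eigenfunction $(\rho_1,m_1)$. Since $\lambda_1\rho_1=-m_1'$, we have $m_1\neq0$, and we may normalize so that $\Re m_1\ne0$. Put $V_1(t)=\Re(e^{\lambda_1t}(\rho_1,m_1))$, so that $\|V_1(t)\|_Z\le C_1e^{\beta t}$. Consider
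\[
V(t)=V_1(t)+\int_{-\infty}^te^{(t-s)\cL}\mathcal F(V(s))\,ds
\]
on the set of continuous $Z$-valued functions with $\sup_{t\le t_0}e^{-\beta t}\|V(t)\|_Z\le2C_1$. The integral is bounded in $Z$ by $Ce^{2\beta t}$, and its Lipschitz constant in the weighted norm is at most $Ce^{\beta t_0}$. For $t_0$ sufficiently negative there is therefore a fixed point. It solves the equation by parabolic regularity \cite[Section 3.3]{He}.

Take $t_*\le t_0$ with $e^{it_*\Im\lambda_1}=1$. If $t_*$ is sufficiently negative, then
\[
\|m(t_*)-J\|\ge e^{\beta t_*}\|\Re m_1\|-Ce^{2\beta t_*}>0 .
\]
Shifting time by $t_*$ gives the required solution. All translates of the wave have momentum $J$. The last assertion follows by taking the value of this solution at $t=-\beta^{-1}\ln(C/\delta)$ as initial datum.
\end{proof}

\section{Discussion}\label{sec:disc}
Every standing wave has a supersonic region. Indeed, \eqref{profile} and \eqref{first} give $\Phi(P_0)=P''(0)/P_0>0=\Phi(1)$. So
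\[
P\Phi'(P)=c_s(P)^2-J^2/P^2
\]
is negative at some density in $(P_0,1)$. Every standing wave is also spectrally unstable, by Theorems \ref{thm:lin} and \ref{thm:nonlin}. The conjecture of \cite{Z24} therefore holds for standing waves of both systems. We make no claim about its traveling wave part.

The picture found numerically in \cite{Z24}, a single real and simple unstable eigenvalue, is thus always correct for the nonlinear viscosity. For the linear viscosity it is correct near the sonic limit but false in general. The difference lies in the damping form. While $Q_0$ is positive definite, the substitution $w=\sqrt P\,v$ gives
\[
Q_1[w]=\int|v'|^2-\frac{P'^2}{4P^2}|v|^2\,dx ,
\]
which is indefinite for every standing wave. For large $\gamma$, the low-density core traps oscillations. Near vacuum, the linear viscosity amplifies the modes found in Lemma \ref{lem:cavity}.

We have not computed the thresholds in Theorem \ref{thm:lin}(ii) and (iii). For the linear viscosity example of \cite{Z24}, with $P^+=1$, $J=-0.8$, $\gamma=3/2$, $k=\sqrt2$ and $\mu=0.1$, our results give a real unstable eigenvalue and nonlinear instability, but they do not establish uniqueness of that eigenvalue. We leave open whether uniqueness holds for all standing waves of \eqref{lin} when, say, $\gamma\le2$.

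\end{document}
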